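\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\baire}{\N^{<\N}}
\newcommand{\cantor}{2^{<\N}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\Off}{\mathsf{Off}}
\newcommand{\fop}[1]{{}^1#1}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\slex}{<_{\mathrm{lex}}}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\concat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}

\title{A short proof that bad sequences are harder to find\\
than descending sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

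\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Goh, Pauly and Valenti: finding a
descending sequence in an ill-founded linear order ($\DS$) is strictly below
finding a bad sequence in a non-well quasi-order ($\BS$) in the Weihrauch
degrees, and the two problems already differ in their first-order parts. We
separate them by the following task: given an enumeration of an infinite
binary tree, find a child of one of its nodes that is off the leftmost path.
This task reduces to $\BS$ through a partial order defined by a single
formula. It does not reduce to $\DS$, because a tree can be grown above each
successive guess at a solution.
\end{abstract}

\tableofcontents

\section{Introduction}

Knowing that an order is ill-founded is one thing, and producing a descending
sequence in it is another. The same gap between existence and construction
appears in the theory of well quasi-orders. A sequence $(q_i)_i$ in a
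quasi-order $(Q,\preceq)$ is \emph{bad} if there are no $i<j$ with
$q_i\preceq q_j$, and $Q$ is a \emph{well quasi-order} (wqo) if all its bad
sequences are finite. Weihrauch reducibility lets us compare the two
resulting search problems:
\begin{itemize}
\item $\DS$, which takes a countable ill-founded linear order and returns an
infinite descending sequence in it;
\item $\BS$, which takes a countable quasi-order that is not a wqo and
returns an infinite bad sequence in it.
\end{itemize}

Goh, Pauly and Valenti introduced these problems in \cite{GPV21}, where they
were stated to be equivalent. After Kihara found a gap in the argument, the
same authors proved that $\DS\ltW\BS$, and more strongly that the first-order
part of $\BS$ does not reduce to that of $\DS$ \cite[Theorem~3.1]{GPV25} (see
also the conference version \cite{GPV24}). The purpose of this paper is to
give a simpler proof of that theorem.

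Their proof, the only earlier one we know of, starts from the equivalence of
the first-order part of $\DS$ with $\boldsymbol{\Pi}^1_1\text{-}\mathsf{Bound}$
\cite[Theorem~4.10]{GPV21}. This turns a hypothetical reduction into a
procedure that guesses first entries of bad sequences and errs only finitely
often. To defeat the procedure, they build a partial order in stages,
together with a \emph{tree decomposition} of it. Each stage surveys all
suitable finite extensions of the current order to locate the leftmost leaf
at which a guess can be provoked. It adopts one such extension, adds elements
to restore the decomposition, and splits that leaf. One then shows that the
chosen leaves converge to a path, and transfers facts about antichains from
the tree to the partial order.

We keep three ideas from that proof: eventually correct guessing, branching
above the guesses, and giving priority to the left. What is new is an
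intermediate problem $\Off$, which asks only to step off the leftmost path of
a tree, and the formula~\eqref{eq:order} that reduces it to $\BS$. With
these, the partial order is defined without reference to a guessing
procedure, and the diagonalization involves no partial order: it adds one
node above the current guess and never looks ahead. Tree decompositions, the
survey of extensions and $\boldsymbol{\Pi}^1_1\text{-}\mathsf{Bound}$ are no
longer needed. To check that our order is not a wqo we use true stages, which
go back to Dekker \cite{Dekker}; see \cite[Section~4]{FHMSV} for an earlier
use of them to control the bad sequences of a partial order.

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:separation}
contains the whole proof: we show that $\Off\nleqW\DS$ (Lemma~\ref{lem:DS})
and that $\Off\leqW\BS$ (Lemma~\ref{lem:BS}).

\section{Background}
\label{sec:background}

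We need only the basic definitions of Weihrauch complexity, for which
\cite{BGP} is a general reference. A \emph{problem} will be a partial
multivalued function from $\Baire$ to $\Baire$ or to $\N$. Finite strings are
identified with their numerical codes, and an order on a subset of $\N$ is
given by the characteristic function of its order relation. We write
$f\leqW h$ if there are Turing functionals $\Phi$ and $\Psi$ such that, for
each $x\in\dom(f)$, we have $\Phi(x)\in\dom(h)$ and $\Psi(x,y)\in f(x)$ for
all $y\in h(\Phi(x))$. When a functional is run on finite strings, we count
only computations that do not read past their ends.

Among the problems with codomain $\N$ that reduce to a given problem $h$,
there is a $\leqW$-greatest one \cite[Theorem~2.2]{DSY}. It is called the
\emph{first-order part} of $h$ and is written $\fop{h}$.

We use $\varepsilon$ for the empty string, $|\sigma|$ for length,
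$\sigma\concat\tau$ for concatenation, $\prefix$ for the prefix relation, and
$x[s]$ for the prefix of $x$ of length $s$. The longest common prefix of
$\sigma$ and $\tau$ is $\sigma\wedge\tau$. For binary strings,
$\sigma\lex\tau$ means that either $\sigma\prefix\tau$, or $\sigma$ has a $0$
and $\tau$ has a $1$ at the first position where they differ. This is a
linear order on $\cantor$, in which every string comes \emph{before} its
proper extensions.

A \emph{tree} is a subset of $\cantor$ closed under prefixes. The
\emph{children} of a string $\rho$ are $\rho\concat0$ and $\rho\concat1$,
whether or not they belong to the tree under discussion, and $\rho$ is their
\emph{parent}. An infinite tree $T$ has a \emph{leftmost path}
$\ell\in2^{\N}$, where $\ell[n]$ is the $\lex$-least string of length $n$ with
infinitely many extensions in $T$. Hence, for any string $\tau$ with
infinitely many extensions in $T$,
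\begin{equation}\label{eq:left}
\tau\not\prefix\ell\quad\Longrightarrow\quad
\ell[n]\lex\tau\ \text{ for every } n,
\end{equation}
since $\ell$ has a $0$ at the first position where it differs from $\tau$.

\section{Separating $\BS$ and $\DS$ by avoiding a path}
\label{sec:separation}

\begin{theorem}[Goh, Pauly and Valenti]\label{thm:main}
$\fop{\BS}\nleqW\fop{\DS}$, and $\DS\ltW\BS$.
\end{theorem}

The only property of $\DS$ that we use is that its numerical consequences can
be guessed with finitely many errors. This is due to Goh, Pauly and Valenti
(\cite[Theorem~4.10]{GPV21} and \cite[Lemma~3.2]{GPV25}). We give a direct
version of their argument, arranged so that a guess is available at every
stage.

\begin{lemma}\label{lem:guess}
Suppose that $f$ has codomain $\N$ and $f\leqW\DS$. Then there is a total
computable $g\colon\baire\to\N$, with $g(u)\leq|u|$ for all $u$, such that
each $x\in\dom(f)$ satisfies $g(x[s])\in f(x)$ for all sufficiently large $s$.
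\end{lemma}

\begin{proof}
Let $\Phi,\Psi$ witness the reduction, and let $u$ have length $s$. Take the
largest $j\leq s$ such that $\Phi(u)$ decides all comparisons between numbers
below $j$ within $s$ steps, and let $L_u$ be the resulting finite relation.
If $L_u$ is a linear order, call a non-empty descending sequence $\alpha$ in
it a \emph{candidate} if $\Psi(u,\alpha)$ outputs a number $\leq s$ within
$s$ steps. Choose the first candidate whose last entry is as large as
possible in $L_u$, and let $g(u)$ be its output. If there is no candidate,
let $g(u)=0$.

Now let $x\in\dom(f)$, and fix an infinite descending sequence $d$ in
$L=\Phi(x)$. Since $\Psi(x,d)$ halts, there is $k\geq1$ such that $d[k]$ is a
candidate for $x[s]$ for all large $s$. For such $s$, the chosen candidate
ends in an element $\geq_L d(k-1)$. Appending $d(k),d(k+1),\dots$ to it gives
an infinite descending sequence in $L$, on which $\Psi(x,\cdot)$ outputs
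$g(x[s])$. Therefore $g(x[s])\in f(x)$.
\end{proof}

The following problem is designed so that its solutions cannot be guessed in
this way.

\begin{definition}\label{def:off}
An instance of $\Off$ is an enumeration $(\rho_s)_{s\in\N}$, without
repetitions, of an infinite tree $T\subseteq\cantor$. List the children of
the nodes of $T$ as
\[
\sigma_{2s}:=\rho_s\concat0,\qquad \sigma_{2s+1}:=\rho_s\concat1 .
\]
A solution is any $n\in\N$ such that $\sigma_n$ is not a prefix of the
leftmost path $\ell$ of $T$.
\end{definition}

At least one of $0$ and $1$ is always a solution. Note also that the strings
$\sigma_n$ are pairwise distinct, and that every non-empty prefix of $\ell$
is among them.

\begin{lemma}\label{lem:DS}
$\Off\nleqW\DS$.
\end{lemma}

\begin{proof}
Otherwise, take $g$ as in Lemma~\ref{lem:guess}. Let $\rho_0=\varepsilon$.
For $s\geq1$, the guess $n_s:=g(\rho_0,\dots,\rho_{s-1})$ is less than $2s$,
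so $\sigma_{n_s}$ is already defined. Let $\rho_s$ be the first of
\[
\sigma_{n_s},\quad \sigma_{n_s}\concat0,\quad \sigma_{n_s}\concat00,\quad\dots
\]
that is not among $\rho_0,\dots,\rho_{s-1}$. The parent of $\rho_s$ is among
them, so $(\rho_s)_s$ enumerates an infinite tree without repetitions.
Infinitely many $\rho_s$ lie on its leftmost path. For each such $s\geq1$ the
guess $n_s$ is wrong, because $\sigma_{n_s}\prefix\rho_s$. This contradicts
the choice of $g$.
\end{proof}

To solve $\Off$ with $\BS$, we start from the prefix order on the strings
$\sigma_n$ and add some comparisons. Whenever a string to the left of $\tau$
is listed, we put all earlier extensions of $\tau$ below all later ones. If
$\tau$ is to the right of $\ell$, this happens infinitely often, which leaves
no infinite bad sequence above $\tau$.

\begin{lemma}\label{lem:BS}
$\Off\leqW\BS$.
\end{lemma}

\begin{proof}
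Given an instance of $\Off$, with the notation of Definition~\ref{def:off},
define a relation on $\N$ by
\begin{equation}\label{eq:order}
m\preceq n\quad:\Longleftrightarrow\quad
\sigma_k\lex\sigma_m\wedge\sigma_n\ \text{ for some $k$ with } m\leq k\leq n .
\end{equation}
We call such a $k$ a \emph{witness}. The relation is uniformly computable
from the instance, so it suffices to prove the following three claims.

\medskip\noindent
\emph{Claim 1: $\preceq$ is a partial order.}
It is reflexive (take $k=m$), and it is antisymmetric because $m\preceq n$
implies $m\leq n$. Suppose that $a\preceq b\preceq c$. Both
$\sigma_a\wedge\sigma_b$ and $\sigma_b\wedge\sigma_c$ are prefixes of
$\sigma_b$, so the shorter of the two is a prefix of
$\sigma_a\wedge\sigma_c$. The witness for the corresponding pair is then a
witness for $a\preceq c$.

\medskip\noindent
\emph{Claim 2: $\preceq$ has an infinite bad sequence.}
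Call $s$ a \emph{true stage} if $\rho_s\lex\rho_t$ for all $t\geq s$. There
are infinitely many true stages. Indeed, given $r$, let $h$ exceed the
lengths of $\rho_0,\dots,\rho_{r-1}$. Every member of
$R=\{\rho_t:t\geq r\}$ has a prefix in $R$ of length at most $h$, and there
are finitely many such prefixes. So $R$ has a $\lex$-least member, whose
index is a true stage $\geq r$.

Let $s$ be true, let $t>s$, and let $m\in\{2s,2s+1\}$ and $n\in\{2t,2t+1\}$.
Then
\begin{equation}\label{eq:true}
\sigma_m\not\prefix\rho_t\quad\Longrightarrow\quad m\not\preceq n .
\end{equation}
To see this, note that $\sigma_m\not\prefix\rho_t$ and $\sigma_m\neq\sigma_n$
give $\sigma_m\not\prefix\sigma_n$. Hence every $k\geq m$ satisfies
\[
\sigma_m\wedge\sigma_n\ \prefix\ \rho_s\ \lex\ \rho_{\lfloor k/2\rfloor}
\ \slex\ \sigma_k ,
\]
and there is no witness.

Now let $X$ be the set of true stages, and let $s=\min X$. No string extends
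both children of $\rho_s$, so for some $m\in\{2s,2s+1\}$ the set
\[
X'=\{t\in X : t>s \text{ and } \sigma_m\not\prefix\rho_t\}
\]
is infinite. Select this $m$, and repeat with $X'$ in place of $X$.
By~\eqref{eq:true}, the selected numbers form an infinite bad sequence.

\medskip\noindent
\emph{Claim 3: if $(n_i)_{i\in\N}$ is bad, then $n_0$ is a solution.}
Suppose instead that $\sigma_{n_0}\prefix\ell$. The $n_i$ are distinct, and
hence so are the $\sigma_{n_i}$. By the pigeonhole principle, there is a
string $\tau$ of length $|\sigma_{n_0}|$ such that
$I=\{i:\tau\prefix\sigma_{n_i}\}$ is infinite. Passing to parents, we see
that $\tau$ has infinitely many extensions in $T$.

There are $i\in I$ and $k\geq n_i$ with $\sigma_k\lex\tau$. If
$\tau=\sigma_{n_0}$, take $i=0$ and $k=n_0$. Otherwise $\tau\not\prefix\ell$,
and by~\eqref{eq:left} we may take any $i\in I$ and any $k\geq n_i$ with
$\sigma_k\prefix\ell$. Now choose $j\in I$ with $j>i$ and $n_j\geq k$. Then
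\[
\sigma_k\ \lex\ \tau\ \prefix\ \sigma_{n_i}\wedge\sigma_{n_j},
\]
so $k$ witnesses $n_i\preceq n_j$. This is impossible in a bad sequence.
\end{proof}

The theorem follows by putting the last two lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Off$ has codomain $\N$, Lemma~\ref{lem:BS} gives
$\Off\leqW\fop{\BS}$. A reduction $\fop{\BS}\leqW\fop{\DS}$ would therefore
give $\Off\leqW\fop{\DS}\leqW\DS$, contrary to Lemma~\ref{lem:DS}. The same
two lemmas show that $\BS\nleqW\DS$. Finally, $\DS\leqW\BS$, because the bad
sequences of a linear order are exactly its descending sequences.
\end{proof}

We close by observing that the proof is effective. The function $g$ of
Lemma~\ref{lem:guess} is total and computable for any pair $\Phi,\Psi$, and
its guesses are eventually correct on each instance that this pair handles
correctly. The instance built in Lemma~\ref{lem:DS} is computable from $g$.
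Thus, from indices for a purported reduction of $\BS$ to $\DS$, we can compute
an index for a computable partial order of the form~\eqref{eq:order} on which
it fails.

\end{document}
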